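\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs,mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{theorem}[proposition]{Theorem}
\newcommand{\e}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\GamG}{\Gamma\backslash G}
\newcommand{\tSL}{\widetilde{\mathrm{SL}}}
\newcommand{\var}{\text{\rm -var}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Sharp Rough Invariance Principle]{A Sharp Rough Invariance Principle for Quadratic Weyl Sums}
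\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60L20, 60F17, 11L15, 11F27, 11K50}
\keywords{Rough paths; theta process; Weyl sums; generalized variation}

\begin{abstract}
Cellarosi and Selk showed that quadratic Weyl sums with irrational parameters converge in law as $\gamma$-H\"older rough paths for every $\gamma<\frac12$. We remove the condition on the parameters and find the optimal topologies. Convergence holds for the modulus of continuity $\sqrt h\,\psi(h)$ if and only if $\int_0^1\frac{dh}{h\psi(h)^4}<\infty$, and for the variation function $r^2/\psi(r)^2$ if and only if $\int_0^1\frac{dh}{h\psi(h)^6}<\infty$. The same tests decide the almost sure regularity of the theta process. At the endpoint, the $\frac12$-H\"older norm and the $2$-variation of the normalized sums have orders $(\log N)^{1/4}$ and $(\log N)^{1/6}$. We also show that the limiting L\'evy area is the limit of the areas of polygons inscribed in the limiting curve.
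\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The partial sums of a quadratic Weyl sum with a random argument trace a random planar curve. This paper determines in which H\"older and variation topologies that curve and its iterated integrals have a scaling limit.

\subsection{Theta Sums and Their Scaling Limits}
Write $\e(z)=e^{2\pi iz}$ and, for real $x,\alpha,\beta$,
\[
z_n=\e\big((\tfrac12n^2+\beta n)x+\alpha n\big),\qquad S_n=z_1+\dots+z_n .
\]
Let $X_N:[0,1]\to\C=\R^2$ be the piecewise linear path with $X_N(n/N)=S_n/\sqrt N$. We fix $\alpha,\beta$ and draw $x$ from an absolutely continuous probability measure $\lambda$ on $\R$.

For $(\alpha,\beta)\notin\Q^2$, Cellarosi and Marklof \cite{CM} proved that $X_N$ converges in law, in the uniform topology, to the \textbf{theta process}. They bounded its modulus of continuity by $\sqrt h\,(\log\frac1h)^{1/4+\varepsilon}$. Rational parameters lead to different limits. Cellarosi \cite{C} obtained the finite dimensional distributions for $\alpha=\beta=0$, and Cellarosi and Osman \cite{CO} found the tails of the limiting distribution of $X_N(1)$ for all rational pairs.

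Two integral tests are known for the growth of $S_N$. Let $g$ be nondecreasing. Fiedler, Jurkat and K\"orner \cite{FJK} showed that, for $\alpha=\beta=0$, one has $S_N=O(\sqrt Ng(N))$ for almost every $x$ exactly when $\sum 1/(ng(n)^4)<\infty$; see also \cite{FF}. Fedotov and Klopp \cite{FK} showed that for almost every pair $(x,\alpha)$ the exponent $4$ becomes $6$. Both exponents will reappear below, for every fixed $(\alpha,\beta)$, as thresholds for path regularity.

\subsection{Rough Paths and Optimal Regularity}
To pass to the limit in differential equations driven by $X_N$ one needs the convergence of the lift
\[
\bX_N(s,t)=\Big(X_N(t)-X_N(s),\ \int_s^t(X_N(r)-X_N(s))\otimes dX_N(r)\Big);
\]
see \cite{FH}. For random walks this was done in \cite{BFH}. For Weyl sums it is the main theorem of Cellarosi and Selk \cite{CS}: if $(\alpha,\beta)\notin\Q^2$, then $\bX_N$ converges in law in the space $\mathscr C_g^\gamma$ of geometric $\gamma$-H\"older rough paths, for all $\gamma<\frac12$.

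In the Brownian case the optimal regularity is known. The modulus of continuity is $\sqrt{h\log(1/h)}$ and, by Taylor \cite{T}, the variation function is $r^2/\log\log(1/r)$. Both extend to the Brownian rough path \cite{FV,FO}. The $2$-variation of a normalized random walk has order $(\log\log N)^{1/2}$ \cite{LL}. For complete periods of rational Gauss sums, variation bounds were studied by Oskolkov \cite{O}.

\subsection{Main Result}
A \textbf{gauge} is a continuous nonincreasing function $\psi:(0,\infty)\to[1,\infty)$. We set
\[
\omega_\psi(h)=\sqrt h\,\psi(h),\qquad \varphi_\psi(r)=\frac{r^2}{\psi(r)^2},\qquad \cI_p(\psi)=\int_0^1\frac{dh}{h\,\psi(h)^p},
\]
with $\varphi_\psi(0)=0$. On $\R^2\oplus\R^{2\times2}$ put $|(z,A)|=|z|+|A|^{1/2}$. For an interval $I=(s,t)\subset[0,1]$ write $\bZ(I)=\bZ(s,t)$, and define
\begin{align*}
\|\bZ\|_\psi&=\sup_I\frac{|\bZ(I)|}{\omega_\psi(|I|)},\\
\|\bZ\|_{\psi\var}&=\inf\Big\{\varepsilon>0:\ \sup_{\cP}\sum_{I\in\cP}\varphi_\psi\big(|\bZ(I)|/\varepsilon\big)\le\varepsilon\Big\},
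\end{align*}
where $\cP$ runs over the finite partitions of $[0,1]$. The same notation applies to a path $Z$, with $Z(I)=Z(t)-Z(s)$. Let $\mathscr C_g^\psi$ and $\mathscr V_g^\psi$ be the corresponding spaces of geometric rough paths (see Section \ref{sec:rough}).

\begin{theorem}[Main Theorem]\label{thm:main}
Let $(\alpha,\beta)\in\R^2$ be arbitrary and let $\lambda$ be absolutely continuous. There is a random geometric rough path $\bX$, above a process $X$, such that the following hold for every gauge $\psi$.
\begin{itemize}
\item[(i)] If $\cI_4(\psi)<\infty$, then $\bX_N\Rightarrow\bX$ in $\mathscr C_g^\psi$. If $\cI_4(\psi)=\infty$, then $\|X\|_\psi=\infty$ almost surely and $\|X_N\|_\psi\to\infty$ in probability.
\item[(ii)] If $\cI_6(\psi)<\infty$, then $\bX_N\Rightarrow\bX$ in $\mathscr V_g^\psi$. If $\cI_6(\psi)=\infty$, then $\|X\|_{\psi\var}=\infty$ almost surely and $\|X_N\|_{\psi\var}\to\infty$ in probability.
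\end{itemize}
For $(\alpha,\beta)\notin\Q^2$ the law of $\bX$ does not depend on $\alpha,\beta,\lambda$, and $X$ is the theta process. For $(\alpha,\beta)\in\Q^2$ it depends on $\lambda$ only through an independent rotation by $\e(-\frac12\beta(\alpha+\beta x))$, where $x$ has law $\lambda$.
\end{theorem}

The theorem of \cite{CS} is the case $\psi(h)=\max(1,h^{\gamma-1/2})$, $(\alpha,\beta)\notin\Q^2$ of (i). In the logarithmic scale, convergence holds for the modulus $\sqrt h(\log\frac1h)^\theta$ exactly when $\theta>\frac14$, and for the variation function $r^2/(\log\frac1r)^\theta$ exactly when $\theta>\frac13$. So the theta process has a smaller modulus of continuity than Brownian motion, but is rougher in the sense of variation.

We also measure the failure at the endpoint. Put $\|\bZ\|_{1/2}=\sup_I|\bZ(I)|/\sqrt{|I|}$ and $\|\bZ\|_{2\var}^2=\sup_\cP\sum_{I\in\cP}|\bZ(I)|^2$.

\begin{theorem}\label{thm:endpoint}
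Under the same assumptions, the random variables
\[
\frac{\|\bX_N\|_{1/2}}{(\log N)^{1/4}},\qquad\frac{\|\bX_N\|_{2\var}}{(\log N)^{1/6}}\qquad(N\ge2)
\]
and their reciprocals are tight. The same holds with $X_N$ in place of $\bX_N$.
\end{theorem}

Finally, Theorem \ref{thm:area} shows that $\bX$ is a measurable function of $X$, obtained from inscribed polygons as in Stratonovich integration.

In \cite{CS} the second level is treated as a rank two theta sum over a triangle. (For such one-parameter families of quadratic forms, the recent limit laws of \cite{GMO} require smooth cutoffs.) We write it instead as a sum over a planar lattice, in which the diagonal edge of the triangle only changes signs. We use the dyadic decomposition and the equidistribution theorem of \cite{CM}, and no result of \cite{CS}.

\section{Theta Functions and Horocycle Lifts}\label{sec:theta}
We recall the setting of \cite{CM}. The universal Jacobi group $G=\tSL(2,\R)\ltimes\mathbb H(\R)$ has the law
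\[
(M;\xi,\zeta)(M';\xi',\zeta')=\big(MM';\ \xi+M\xi',\ \zeta+\zeta'+\tfrac12\det(\xi,M\xi')\big).
\]
Its Schr\"odinger--Weil representation $\cR$ on $L^2(\R)$ is unitary and preserves Schwartz functions. The operator $\cR(1;0,\zeta)$ is multiplication by $\e(\zeta)$, and $\cR(1;(b,-a),0)$ is a unimodular multiple of
\[
[W(a,b)f](r)=\e(br)f(r+a).
\]
For Schwartz $f$ put $\Theta_f(g)=\sum_{n\in\Z}[\cR(g)f](n)$. This is continuous in $g$ and is a nonzero tempered distribution in $f$. It is left invariant under a lattice $\Gamma<G$, which is generated by five elements $(M;\xi,\zeta)$ with $M\in\tSL(2,\Z)$, $\xi\in\frac12\Z^2$ and $\zeta\in\frac18\Z$.

Let $\Psi^x$ and $\Phi^\tau$ be the one-parameter subgroups above $\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$ and $\operatorname{diag}(e^{-\tau/2},e^{\tau/2})$. For
\[
g_N=g_N(x)=(1;(\alpha+\beta x,0),0)\,\Psi^x\Phi^{2\log N}
\]
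one has
\begin{equation}\label{eq:thetaN}
\Theta_f(g_N)=N^{-1/2}\sum_{n\in\Z}f(n/N)z_n .
\end{equation}

\begin{proposition}\label{prop:equi}
For every $(\alpha,\beta)$, the point $\Gamma g_N$ converges in law to a probability measure $\nu$ on $\GamG$, whose projection to $\mathrm{SL}(2,\Z)\backslash\mathrm{SL}(2,\R)$ is the Haar measure.
\end{proposition}

\begin{proof}
Let $\xi=(\alpha,-\beta)$. We claim that, as $\tau\to\infty$, the point $\Gamma(1;\xi,0)\Psi^x\Phi^\tau$ converges in law to an $\tSL(2,\R)$-invariant probability measure $\mu_\xi$ which does not depend on $\lambda$.

For $\xi\notin\Q^2$ this is the equidistribution theorem of \cite[Section 4]{CM}, and $\mu_\xi$ is the Haar measure on $\GamG$. Otherwise, choose an even $q$ with $\xi\in q^{-1}\Z^2$. The discrete group $\tSL(2,\Z)\ltimes(q^{-1}\Z^2\times\frac1{2q^2}\Z)$ contains $(1;\xi,0)$ and the lattice $\Gamma$, which therefore has finite index in it. Hence $\Gamma(1;\xi,0)$ has a finite $\tSL(2,\Z)$-orbit, and its stabilizer in $\tSL(2,\R)$ is a lattice. The claim is then the classical equidistribution of expanding horocycles in a finite volume quotient of $\tSL(2,\R)$, a special case of \cite[Theorem 1.4]{Sh}.

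Applying the claim to the restrictions of $\lambda$ to intervals, we see that the pair $(x,\Gamma(1;\xi,0)\Psi^x\Phi^\tau)$ converges in law to $\lambda\otimes\mu_\xi$. The group law gives
\[
g_N=(1;\xi,0)\,\Psi^x\Phi^{2\log N}\,\big(1;(0,\beta/N),-\tfrac12\beta(\alpha+\beta x)\big).
\]
So $\Gamma g_N$ converges to the law $\nu$ of
\begin{equation}\label{eq:nu}
\Gamma g\,\big(1;0,-\tfrac12\beta(\alpha+\beta x)\big),\qquad (x,\Gamma g)\sim\lambda\otimes\mu_\xi .
\end{equation}
The measures $\nu$ and $\mu_\xi$ have the same projection, and it is $\mathrm{SL}(2,\R)$-invariant.
\end{proof}

\section{Background on Rough Paths}\label{sec:rough}
For $z\in\C$ and $L\in\R$ write
\[
[z,L]=\Big(z,\ \tfrac12z\otimes z+\tfrac L2\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\Big),\qquad\text{so that}\quad |[z,L]|\asymp|z|+|L|^{1/2}.
\]
The canonical lift of a Lipschitz path $Z$ is $\bZ(I)=[Z(I),L(I)]$, where $L$ is the \textbf{L\'evy area}. Chen's relation reads
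\begin{equation}\label{eq:chen}
L(s,t)=L(s,u)+L(u,t)+\Im\big(\overline{Z(s,u)}\,Z(u,t)\big).
\end{equation}
In particular, a polygon with steps $w_n$ has L\'evy area $\Im\sum_{m<n}\bar w_mw_n$.

Both $\|\bZ-\bZ'\|_\psi$ and $\|\bZ-\bZ'\|_{\psi\var}$ are metrics, and each is stronger than uniform convergence. For the second, the triangle inequality follows from $\varphi(\frac{r+r'}{\varepsilon+\varepsilon'})\le\varphi(\frac r\varepsilon)+\varphi(\frac{r'}{\varepsilon'})$, which holds for any increasing $\varphi\geq0$. We define $\mathscr C_g^\psi$ and $\mathscr V_g^\psi$ as the closures, in these metrics, of the lifts of smooth paths within the continuous functions on $\{0\le s\le t\le1\}$.

By Cauchy--Schwarz, convergence of paths in $W^{1,2}$ implies convergence of their lifts in $\|\cdot\|_{1/2}$, and hence in both metrics. Thus both spaces are Polish and contain the lifts of Lipschitz paths. Their Borel $\sigma$-algebras are generated by the evaluations $\bZ\mapsto\bZ(I)$.

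We call a gauge \textbf{regular} if $\omega_\psi(h)/h^{1/3}$ is nondecreasing. An example is $\psi_*(h)=\max(1,h^{-1/6})$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:gauge}
If $p>0$ and $\cI_p(\psi)<\infty$, there is a regular gauge $\psi_0$ with $\cI_p(\psi_0)<\infty$ and $\psi_0(h)=o(\psi(h^{1/4}))$ as $h\to0$. In particular $\psi_0(h)=o(\psi(h))$.
\end{lemma}

\section{Strategy of Proof of the Main Theorem}
To each $g\in G$ we attach a planar lattice, and to each time scale $\ell$ a height $Y(\ell)$ of that lattice, with $\mathbb P(Y(\ell)>R)\ll R^{-2}$. We cut $\bX_N(I)$ into smooth pieces. A piece at scale $\ell$ has size $O(\sqrt{\ell Y(\ell)})$, at both levels of the rough path. This gives the exponent $4$. The exponent $6$ needs a second estimate, which says that only a proportion of about $1/Y(\ell)$ of the pieces can be that large. Both estimates are deterministic and uniform in $\alpha$ and $\beta$ (Lemma \ref{lem:key}). They give tightness in Section \ref{sec:tight}, and Proposition \ref{prop:equi} identifies the limit in Section \ref{sec:fdd}.

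In Section \ref{sec:lower} we show that a short lattice vector forces large increments along an arithmetic progression of times. Packing many such progressions into $[0,1]$ gives the divergence statements.

Implied constants are absolute unless a dependence is indicated.

\section{Rewriting the L\'evy Area as a Lattice Sum}
For $g=(M;\xi,\zeta)$ define the unimodular lattice
\[
\Lambda_g=\{(a,b)\in\R^2:\ (b,-a)\in M^{-1}\Z^2\}.
\]
By the group law, the operators $\cR(g)^{-1}W(n)\cR(g)$ with $n\in\Z^2$ are the operators $c_g(v)W(v)$ with $v\in\Lambda_g$, for certain scalars with $|c_g(v)|=1$. For fixed $n$, both $v$ and $c_g(v)$ are continuous in $g$. Summation over $\Z$ is invariant under $W(n)$, so
\begin{equation}\label{eq:eigen}
\Theta_f(g)=c_g(v)\,\Theta_{W(v)f}(g),\qquad v\in\Lambda_g.
\end{equation}
This relation determines $c_g$. Hence $c_g$, like $\Lambda_g$, depends only on $\Gamma g$.

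For real $f_1,f_2\in C_c^\infty(\R)$ define the Schwartz function
\[
\cA_{f_1,f_2}(a,b)=\int f_1(r)f_2(r+a)\e(br)\,dr .
\]
Poisson summation gives $\sum_{m,m'}\overline{F_1(m)}F_2(m')=\sum_{n\in\Z^2}\langle W(n)F_2,F_1\rangle$ for Schwartz $F_1,F_2$. Taking $F_i=\cR(g)f_i$ we obtain a classical form of Weyl differencing:
\begin{equation}\label{eq:weyl}
\overline{\Theta_{f_1}(g)}\,\Theta_{f_2}(g)=\sum_{v\in\Lambda_g}c_g(v)\cA_{f_1,f_2}(v).
\end{equation}
With $\sgn0=0$, we define its signed version
\begin{equation}\label{eq:Q}
Q_g(f_1,f_2)=\sum_{v=(a,b)\in\Lambda_g}\sgn(a)\,c_g(v)\cA_{f_1,f_2}(v).
\end{equation}
The series converges locally uniformly in $g$. It is continuous at every $g$ for which $\Lambda_g$ has no nonzero vector with $a=0$, and so at $\nu$-almost every point. If the support of $f_1$ lies strictly to the left of that of $f_2$, then
\begin{equation}\label{eq:separated}
Q_g(f_1,f_2)=\overline{\Theta_{f_1}}\Theta_{f_2},\qquad Q_g(f_2,f_1)=-\overline{\Theta_{f_2}}\Theta_{f_1}.
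\end{equation}

\begin{lemma}\label{lem:polygon}
The polygon with steps $N^{-1/2}f(n/N)z_n$ has total increment $\Theta_f(g_N)$ and L\'evy area $\frac12\Im Q_{g_N}(f,f)$.
\end{lemma}

\begin{proof}
The increment is \eqref{eq:thetaN}. We have
\begin{equation}\label{eq:latticeN}
\Lambda_{g_N}=\{(k/N,\ N(kx-l)):\ k,l\in\Z\}.
\end{equation}
Since $z_{m+k}=z_mz_k\e(kmx)$, equation \eqref{eq:eigen} shows that $c_{g_N}$ equals $z_k$ at the vector with index $(k,l)$. By Poisson summation in $l$, the terms of \eqref{eq:Q} with a given $k$ add up to $\sgn(k)\sum_m\bar w_mw_{m+k}$, where the $w_n$ are the steps. Hence $Q_{g_N}(f,f)=2i\,\Im\sum_{m<n}\bar w_mw_n$.
\end{proof}

The \textbf{height} at scale $\ell>0$ is
\[
Y(\ell)=Y_g(\ell)=\Big(\min_{(a,b)\in\Lambda_g\setminus\{0\}}\max(|a|/\ell,\ \ell|b|)\Big)^{-1}.
\]
By Minkowski's theorem $Y(\ell)\ge1$. Moreover,
\begin{equation}\label{eq:count}
\text{every translate of $[0,\ell]\times[0,1/\ell]$ contains $O(Y(\ell))$ points of $\Lambda_g$.}
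\end{equation}
Indeed, rescale the box to a unit square. The lattice then lies on lines parallel to its shortest vector, spaced $\gg1$ apart, and each line has $O(Y(\ell))$ lattice points in the square.

\begin{lemma}\label{lem:tail}
Suppose either that $\Gamma g$ has law $\nu$, or that $g=g_N(x)$ with $x$ uniform on $[0,1]$ and $\ell\ge1/N$. Then, for $R\ge1$,
\[
\mathbb P(Y(\ell)>R)\le2R^{-2},\qquad \mathbb E\big[Y(\ell)\mathbf 1_{Y(\ell)>R}\big]\le4/R,\qquad \mathbb E\,Y(\ell)\le3 .
\]
\end{lemma}

\begin{proof}
The first bound implies the others. Under $\nu$ it follows from Siegel's formula \cite{Si}, namely $\mathbb E\sum_{v\in\Lambda_g\setminus\{0\}}F(v)=\int_{\R^2}F$ for $F\ge0$. For $g_N$, the event requires $|kx-l|<1/(N\ell R)$ for some $1\le k<N\ell/R$ and $l\in\Z$. For each $k$ this has probability at most $2/(N\ell R)$.
\end{proof}

\begin{remark}\label{rem:transfer}
The lattice \eqref{eq:latticeN} and the partial quotients of $x$ are $1$-periodic in $x$. A $1$-periodic set has small $\lambda$-measure once its Lebesgue measure in $[0,1]$ is small enough. So, to prove that functions of these data are tight or small in probability, we may take $x$ uniform on $[0,1]$.
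\end{remark}

\section{Decomposing the Rough Path}
Fix a nonnegative $\eta\in C_c^\infty((-1,1))$ with $\sum_{j\in\Z}\eta(\cdot-j)=1$. For $I=(s,t)\subset[0,1]$ put
\[
\eta_{I,j}(r)=\eta\Big(\log_2\frac{r-s}{t-r}-j\Big)\ \text{ for } r\in I,\qquad \eta_{I,j}=0\ \text{ outside } I .
\]
Then $\sum_j\eta_{I,j}=\mathbf 1_I$. Let $h_I$ be the power of $2$ in $[|I|,2|I|)$, and call $\ell_{I,j}=2^{-|j|}h_I\le1$ the scale of $\eta_{I,j}$. The $m$-th derivative of $\eta_{I,j}$ is $O_m(\ell_{I,j}^{-m})$. Its support lies within $2^{j+1}|I|$ of $s$ and within $2^{1-j}|I|$ of $t$. It lies strictly to the left of the support of $\eta_{I,k}$ when $k\ge j+2$. We measure the size of a piece by
\[
\rho_{I,j}=|\Theta_{\eta_{I,j}}(g)|+\sum_{|k-j|\le1}|Q_g(\eta_{I,j},\eta_{I,k})|^{1/2}.
\]

\subsection{The two estimates}
\begin{lemma}\label{lem:key}
Let $g\in G$ and let $\ell\le1$ be a power of $2$.
\begin{itemize}
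\item[(a)] If $\ell_{I,j}=\ell$, then $\rho_{I,j}^2\ll\ell\,Y(\ell)$.
\item[(b)] For every partition $\cP$ of $[0,1]$,
\[
\sum_{I\in\cP}\ \sum_{j:\,\ell_{I,j}=\ell}\rho_{I,j}^4\ll\ell\,Y(\ell)\,Y(1).
\]
\end{itemize}
\end{lemma}

\begin{proof}
For a kernel $K(a,r)$ write $\widehat K(a,b)=\int K(a,r)\e(br)\,dr$. By \eqref{eq:weyl} and \eqref{eq:Q}, each of the numbers $|\Theta_{\eta_{I,j}}|^2$ and $Q_g(\eta_{I,j},\eta_{I,k})$ has the form
\[
T(K)=\sum_{v\in\Lambda_g}c'(v)\widehat K(v),\qquad K(a,r)=\eta_{I,j}(r)\eta_{I,k}(r+a),\quad|k-j|\le1,
\]
where $c'$ is $c_g$ or $\sgn(a)c_g$. The kernel vanishes unless $|a|\le4\ell$ and $r$ lies in a subinterval of $I$ of length $2\ell$. Its derivatives of order $m$ are $O_m(\ell^{-m})$. Integrating by parts, $|\widehat K(a,b)|\ll\ell(1+\ell^2b^2)^{-1}$. By \eqref{eq:count},
\begin{equation}\label{eq:strip}
\sum_{(a,b)\in\Lambda_g,\ |a|\le4\ell}(1+\ell^2b^2)^{-1}\ll Y(\ell).
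\end{equation}
This proves (a).

For (b), fix $c'$, the difference $k-j$, and whether $j\ge0$ or $j<0$. Each $I\in\cP$ then contributes at most one kernel $K_I$, and these kernels have disjoint supports. We must show that $\sum_I|T(K_I)|^2\ll\ell Y(\ell)Y(1)$. We argue as in the large sieve. By duality it suffices to prove the same bound for $|T(K)|^2$, where $K=\sum d_IK_I$ and $\sum|d_I|^2=1$. Cauchy--Schwarz and \eqref{eq:strip} give
\[
|T(K)|^2\ll Y(\ell)\sum_{v\in\Lambda_g}(1+\ell^2b^2)|\widehat K(v)|^2\ll Y(\ell)\sum_{K'\in\{K,\ \ell\partial_rK\}}\ \sum_{v\in\Lambda_g}|\widehat{K'}(v)|^2 .
\]
Since $\ell\le1$, each box $B_n=[-4\ell,4\ell]\times[n,n+1]$ contains $O(Y(1))$ lattice points. The one-dimensional Sobolev inequality, used in each variable, gives
\[
\sup_{B_n}|\widehat{K'}|^2\ll\frac1\ell\sum_{p,q\in\{0,1\}}\int_{B_n}\big|(\ell\partial_a)^p\partial_b^q\widehat{K'}\big|^2 .
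\]
Sum over $n$ and apply Plancherel's theorem in $b$. The derivative $\partial_b$ becomes multiplication by $2\pi ir$, and $0\le r\le1$. Therefore
\[
\sum_{v\in\Lambda_g}|\widehat{K'}(v)|^2\ll\frac{Y(1)}\ell\sum_{p\in\{0,1\}}\|(\ell\partial_a)^pK'\|_{L^2}^2\ll\frac{Y(1)}{\ell}\sum_I|d_I|^2\ell^2=\ell\,Y(1).\qedhere
\]
\end{proof}

\subsection{Reassembling the pieces}
For $J\ge0$ define
\[
f_I^J=\sum_{|j|\le J}\eta_{I,j},\qquad L^J(I)=\tfrac12\Im Q_g(f_I^J,f_I^J),\qquad\bX^J(I)=\big[\Theta_{f_I^J}(g),\,L^J(I)\big].
\]

\begin{lemma}\label{lem:assemble}
Let $0\le J\le J'$, and put $\sigma=\sum_{|j|\le J'}\rho_{I,j}$ and $\tau=\sum_{J\le|j|\le J'}\rho_{I,j}$. Then
\[
|\bX^{J'}(I)|\ll\sigma,\qquad|\bX^{J'}(I)-\bX^J(I)|\ll\sqrt{\sigma\tau}.
\]
\end{lemma}

\begin{proof}
Expand $\Theta$ linearly and $Q_g$ bilinearly. The term $Q_g(\eta_{I,j},\eta_{I,k})$ has modulus at most $\rho_{I,j}^2$ if $|j-k|\le1$. Otherwise it has modulus at most $\rho_{I,j}\rho_{I,k}$, by \eqref{eq:separated}. This gives the first bound. In the difference only pairs with $\max(|j|,|k|)>J$ remain, and those with $|j-k|\le1$ have $|j|\ge J$. So the first level of the difference is at most $\tau\le\sqrt{\sigma\tau}$, and the second is $O(\sigma\tau)$.
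\end{proof}

\begin{lemma}\label{lem:compare}
Let $g=g_N$. If $|I|\ge1/N$ and $J_N$ is the largest integer with $2^{-J_N}h_I\ge1/N$, then
\begin{equation}\label{eq:compare}
|\bX_N(I)-\bX^{J_N}(I)|\ll N^{-1/2}+N^{-1/4}|\bX^{J_N}(I)|^{1/2}.
\end{equation}
For every $I\subset[0,1]$,
\begin{equation}\label{eq:master}
|\bX_N(I)|\ll|I|^{1/2}+\sum_{j:\ \ell_{I,j}\ge1/N}\rho_{I,j}.
\end{equation}
\end{lemma}

\begin{proof}
The function $f=f_I^{J_N}$ satisfies $0\le f\le\mathbf 1_I$, and it equals $1$ at the points of $I$ at distance at least $2/N$ from the endpoints. Thus $X_N|_I$ and the polygon of Lemma \ref{lem:polygon} consist of the same middle arc (up to translation, and possibly empty), preceded and followed by arcs of length $O(N^{-1/2})$. Now \eqref{eq:chen} gives \eqref{eq:compare}. With Lemma \ref{lem:assemble}, this gives \eqref{eq:master} for $|I|\ge1/N$. If $|I|<1/N$, then $X_N|_I$ has length $\sqrt N|I|\le|I|^{1/2}$, and \eqref{eq:master} is immediate.
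\end{proof}

\section{Tightness of \texorpdfstring{$\bX_N$}{the lifts}}\label{sec:tight}
Let $\mathcal D_N$ be the set of powers of $2$ in $[1/N,1]$. In this section $Y=Y_{g_N}$.

\begin{proposition}\label{prop:det}
Let $\psi$ be a regular gauge, $\omega=\omega_\psi$, and let $\omega^{-1}$ be the inverse function. Uniformly in $x,\alpha,\beta,N$ and $\psi$,
\begin{align}
\|\bX_N\|_\psi&\ll1+\max_{\ell\in\mathcal D_N}\frac{Y(\ell)^{1/2}}{\psi(\ell)},\label{eq:detH}\\
\sup_\cP\sum_{I\in\cP}\omega^{-1}\big(|\bX_N(I)|\big)&\ll1+Y(1)\sum_{\ell\in\mathcal D_N}\frac{Y(\ell)}{\psi(\ell)^4}\,\mathbf 1_{Y(\ell)>\psi(\ell)^2}.\label{eq:detV}
\end{align}
\end{proposition}

\begin{proof}
Fix $I$ and abbreviate $h=h_I$, $\ell_j=\ell_{I,j}$, $\rho_j=\rho_{I,j}$. By regularity and monotonicity of $\psi$,
\begin{equation}\label{eq:geom}
\omega(\ell_j)\le2^{-|j|/3}\omega(h),\qquad\omega(h)\le\sqrt2\,\omega(|I|).
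\end{equation}
Lemma \ref{lem:key}(a) says that $\rho_j\ll\omega(\ell_j)Y(\ell_j)^{1/2}/\psi(\ell_j)$. Inserting this in \eqref{eq:master} proves \eqref{eq:detH}.

Call $\ell\in\mathcal D_N$ \emph{bad} if $Y(\ell)>\psi(\ell)^2$, and let $\sum'$ denote a sum over those $j$ for which $\ell_j$ is bad. The other terms in \eqref{eq:master} are $O(\omega(\ell_j))$. Hence
\[
|\bX_N(I)|\ll\omega(h)+{\sum}'\rho_j .
\]
Regularity also gives $\omega^{-1}(r)\le h\max\big(1,(r/\omega(h))^3\big)\le h+h\,(r/\omega(h))^4$ for all $r\geq0$. Using \eqref{eq:geom}, the identity $h=2^{|j|}\ell_j$ and H\"older's inequality, we get
\[
\omega^{-1}\big(|\bX_N(I)|\big)\ll h+\Big({\sum}'\,2^{-|j|/12}\,\frac{\ell_j^{1/4}\rho_j}{\omega(\ell_j)}\Big)^4\ll h+{\sum}'\frac{\rho_j^4}{\ell_j\,\psi(\ell_j)^4}.
\]
Now sum over $I\in\cP$, note that $\sum h_I\le2$, and apply Lemma \ref{lem:key}(b) at each bad scale.
\end{proof}

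For $x$ uniform on $[0,1]$ and $R\ge1$, Lemma \ref{lem:tail} gives
\begin{align}
\mathbb P\Big(\max_{\ell\in\mathcal D_N}\frac{Y(\ell)^{1/2}}{\psi(\ell)}>R\Big)&\le\frac2{R^4}\sum_{\ell\in\mathcal D_N}\psi(\ell)^{-4},\label{eq:p4}\\
\mathbb E\sum_{\ell\in\mathcal D_N}\frac{Y(\ell)}{\psi(\ell)^4}\mathbf 1_{Y(\ell)>\psi(\ell)^2}&\le4\sum_{\ell\in\mathcal D_N}\psi(\ell)^{-6}.\label{eq:p6}
\end{align}
The variables $Y(1)$ are tight, and $\sum_{\ell\in\mathcal D_N}\psi(\ell)^{-p}\ll1+\cI_p(\psi)$. So, by Remark \ref{rem:transfer}, the left side of \eqref{eq:detH} is tight under $\lambda$ if $\cI_4(\psi)<\infty$, and the left side of \eqref{eq:detV} is tight if $\cI_6(\psi)<\infty$.

\begin{theorem}\label{thm:tight}
Let $\psi$ be any gauge. The laws of $\bX_N$ are tight on $\mathscr C_g^\psi$ if $\cI_4(\psi)<\infty$, and on $\mathscr V_g^\psi$ if $\cI_6(\psi)<\infty$.
\end{theorem}

\begin{proof}
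Let $\mathcal K_R$ be the set of lifts of Lipschitz paths with $\|\bZ\|_{\psi_*}\le R$. By \eqref{eq:chen} and Arzel\`a--Ascoli, every sequence in $\mathcal K_R$ has a uniformly Cauchy subsequence. Take $\psi_0$ from Lemma \ref{lem:gauge}, with $p=4$ or $p=6$ respectively, and let $\omega_0=\omega_{\psi_0}$. Let $\mathcal K_R'\subset\mathcal K_R$ be defined by the further condition
\[
\|\bZ\|_{\psi_0}\le R\quad(p=4),\qquad\qquad\sup_\cP\sum_{I\in\cP}\omega_0^{-1}(|\bZ(I)|)\le R\quad(p=6).
\]
We have just shown that $\inf_N\lambda(\bX_N\in\mathcal K_R')\to1$ as $R\to\infty$. It remains to check that a uniformly Cauchy sequence in $\mathcal K'_R$ is Cauchy in the relevant metric.

Let $\mathbf D=\bZ-\bZ'$ with $\bZ,\bZ'\in\mathcal K_R'$, and let $d=\sup_I|\mathbf D(I)|$. For $p=4$ and any $h_0>0$,
\[
\|\mathbf D\|_\psi\le2R\sup_{h\le h_0}\frac{\psi_0(h)}{\psi(h)}+\frac d{\sqrt{h_0}},
\]
which suffices because $\psi_0=o(\psi)$.

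For $p=6$, fix $\varepsilon>0$. If $r=\omega_0(h)$ and $h$ is small, then $r\ll_{\psi_0} h^{1/3}$, so that $2r/\varepsilon\le h^{1/4}$. Consequently
\[
\frac{\varphi_\psi(2r/\varepsilon)}{\omega_0^{-1}(r)}\le\frac{4\,\psi_0(h)^2}{\varepsilon^2\,\psi(h^{1/4})^2}\longrightarrow0\qquad(r\to0).
\]
Also $\omega_0^{-1}(\frac12|\mathbf D(I)|)\le\omega_0^{-1}(|\bZ(I)|)+\omega_0^{-1}(|\bZ'(I)|)$. Hence, for every $\cP$,
\[
\sum_{I\in\cP}\varphi_\psi\big(|\mathbf D(I)|/\varepsilon\big)\le2R\sup_{0<r\le d}\frac{\varphi_\psi(2r/\varepsilon)}{\omega_0^{-1}(r)},
\]
and this is at most $\varepsilon$ when $d$ is small.
\end{proof}

\section{Convergence of Finite Dimensional Distributions}\label{sec:fdd}
Let $\Gamma g$ have law $\nu$. By Lemma \ref{lem:tail} and Borel--Cantelli, almost surely $Y(\ell)\ll_g\ell^{-1/3}$ for all dyadic $\ell\le1$. Then $\rho_{I,j}\ll_g\ell_{I,j}^{1/3}$ for all $I$ and $j$. By Lemma \ref{lem:assemble}, the limit
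\begin{equation}\label{eq:limit}
\bX(I)=[X(I),L(I)]:=\lim_{J\to\infty}\bX^J(I)
\end{equation}
exists uniformly in $I$, and $|\bX(I)|\ll_g|I|^{1/3}$. Setting $\bX(t,t)=0$, we obtain a continuous function on the closed simplex.

\begin{proposition}\label{prop:fdd}
For any intervals $I_1,\dots,I_m\subset[0,1]$,
\[
\big(\Gamma g_N,\bX_N(I_1),\dots,\bX_N(I_m)\big)\Rightarrow\big(\Gamma g,\bX(I_1),\dots,\bX(I_m)\big).
\]
\end{proposition}

\begin{proof}
For fixed $J$ and $I$, the function $\bX^J(I)$ on $\GamG$ is $\nu$-almost everywhere continuous. By Proposition \ref{prop:equi}, the claim therefore holds with $\bX^J$ on both sides, evaluated at $g_N$ on the left and at $g$ on the right. In view of \eqref{eq:limit} and \cite[Theorem 3.2]{Bi}, it suffices to show that, at $g_N$ and for every $\varepsilon>0$,
\[
\lim_{J\to\infty}\limsup_{N\to\infty}\lambda\big(|\bX_N(I)-\bX^J(I)|>\varepsilon\big)=0 .
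\]
Apply Lemma \ref{lem:assemble} with $J'=J_N$, and bound each $\rho_{I,j}$ by $O(\sqrt{\ell_{I,j}Y(\ell_{I,j})})$. For uniform $x$, the resulting majorants of $\sigma$ and $\tau$ have expectations $O(1)$ and $O(2^{-J/2})$, by Lemma \ref{lem:tail}. Remark \ref{rem:transfer} and \eqref{eq:compare} finish the proof.
\end{proof}

\begin{proof}[Proof of the convergence statements in Theorem \ref{thm:main}]
Combine Theorem \ref{thm:tight} and Proposition \ref{prop:fdd}. In particular $\bX$ is almost surely a geometric rough path above $X(t):=X(0,t)$. If $(\alpha,\beta)\notin\Q^2$, then $\nu$ is the Haar measure, and $X$ is the theta process because it is the limit of $X_N$. In general, right translation by $(1;0,\zeta)$ multiplies $\Theta_f$ by $\e(\zeta)$ and does not change $Q_g$. So the dependence on $\lambda$ can be read off from \eqref{eq:nu}.
\end{proof}

We record one consequence. For $f\in C_c^\infty((0,1))$, comparing \eqref{eq:thetaN} with $\int f\,dX_N=-\int f'X_N$ gives
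\begin{equation}\label{eq:partsN}
\Big|\Theta_f(g_N)+\int f'X_N\Big|\le N^{-1/2}\|f'\|_{L^1}.
\end{equation}
By Proposition \ref{prop:fdd} and tightness, $(\Gamma g_N,X_N)\Rightarrow(\Gamma g,X)$ in $\GamG\times C[0,1]$. Passing to the limit for a countable dense set of $f$, we find that almost surely
\begin{equation}\label{eq:parts}
\Theta_f(g)=-\int f'X\qquad\text{for all }f\in C_c^\infty((0,1)).
\end{equation}

\section{Lack of Tightness Beyond the Thresholds}\label{sec:lower}

\subsection{Large increments from short vectors}
In this subsection $(g,Z)$ is either $(g_N,X_N)$ or a pair $(g,X)$ satisfying \eqref{eq:parts}. For $v=(a,b)$ with $ab\ne0$ put
\[
\delta(v)=|ab|^{1/2},\qquad h(v)=|a/b|^{1/2}=\delta(v)/|b|.
\]
The next lemma locates the central arcs of the Cornu spirals, or curlicues, described in \cite{BG}.

\begin{lemma}\label{lem:spiral}
There are absolute constants $0<\delta_0\le\frac1{25}$ and $c_0>0$ with the following property. Let $v=(a,b)\in\Lambda_g$ be primitive with $0<\delta(v)\le\delta_0$, and let $h=h(v)$. There is a coset of $b^{-1}\Z$ such that, for each $t$ in it with $[t-h,t+h]\subset[0,1]$, some interval $I\subset[t-h,t+h]$ satisfies
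\begin{equation}\label{eq:large}
h/2\le|I|\le2h,\qquad|Z(I)|\ge c_0|b|^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=\delta(v)$. Fix a nonzero $f\ge0$ in $C_c^\infty((-\frac12,\frac12))$, and let $f_t(r)=f((r-t)/h)$. Then
\[
\cA_{f_t,f_t}(a',b')=h\,\e(b't-\tfrac12a'b')\,\mathcal B(a'/h,\,hb'),
\]
where $\mathcal B(p,q)=\int f(u-\frac p2)f(u+\frac p2)\e(qu)\,du$ is a fixed Schwartz function. We evaluate \eqref{eq:weyl} with $f_1=f_2=f_t$.

The area preserving map $(a',b')\mapsto(a'/h,hb')$ sends $v$ to $\delta w$, with $w\in\{\pm1\}^2$. It sends $\Lambda_g\setminus\Z v$ into the lines parallel to $w$ at distances $|k|/(\sqrt2\delta)$ from the origin, $k\neq0$. On each line the points are spaced $\sqrt2\delta$ apart. These vectors therefore contribute $O(h)$.

Next, $W(v)^m=\e(\frac12m(m-1)ab)W(mv)$ for $m\in\Z$. By \eqref{eq:eigen} there is a real $\theta$ such that $c_g(mv)=\e(m\theta+\frac12m^2ab)$ for all $m$. If $\theta+bt\in\Z$, the multiples of $v$ thus contribute $h\sum_m\mathcal B(m\delta w)$. As $\delta\to0$ this Riemann sum is $(\kappa+o(1))h/\delta$, where
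\[
\kappa=\int\mathcal B(s,\pm s)\,ds=\Big|\int f(u)\e(u^2/2)\,du\Big|^2 .
\]
We have $\kappa>0$, since $\cos(\pi u^2)>0$ on the support of $f$. Hence $|\Theta_{f_t}(g)|^2\ge\kappa h/(2\delta)=\kappa/(2|b|)$ if $\delta_0$ is small.

On the other hand $\int f_t'=0$, so \eqref{eq:partsN} and \eqref{eq:parts} give
\[
|\Theta_{f_t}(g)|\le\|f'\|_{L^1}\Big(\max_{|r-t|\le h/2}|Z(r)-Z(t-h)|+N^{-1/2}\Big).
\]
The last term is present only when $Z=X_N$. In that case $|a|\ge1/N$, so $N^{-1/2}\le\delta|b|^{-1/2}$, which is negligible if $\delta_0$ is small. Take $I=(t-h,r)$ with $r$ a point where the maximum is attained.
\end{proof}

\begin{lemma}\label{lem:pack}
Let $v_i=(a_i,b_i)$, $1\le i\le n$, be primitive vectors of $\Lambda_g$ with $a_i\neq0$ and
\[
|b_1|\ge20,\qquad|b_{i+1}|\ge20|b_i|,\qquad\sum_i\delta(v_i)\le\delta_0 .
\]
Then one can choose, for each $i$, at least $|b_i|/2$ subintervals of $[0,1]$ satisfying \eqref{eq:large} for $v_i$, in such a way that all the chosen intervals are disjoint.
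\end{lemma}

\begin{proof}
Let $\mathcal U_i$ be the family of intervals $[t-h(v_i),t+h(v_i)]\subset[0,1]$ given by Lemma \ref{lem:spiral}. Its members are disjoint, and their number is between $|b_i|-2$ and $2|b_i|$. For $i'<i$, a member of $\mathcal U_{i'}$ meets at most $2h(v_{i'})|b_i|+2$ members of $\mathcal U_i$. Discard every member of $\mathcal U_i$ that meets a member of an earlier family. The number discarded is at most
\[
\sum_{i'<i}\big(4\delta(v_{i'})|b_i|+4|b_{i'}|\big)\le\big(\tfrac4{25}+\tfrac4{19}\big)|b_i|\le\tfrac25|b_i| .
\]
Since $|b_i|\ge20$, at least $|b_i|/2$ members remain.
\end{proof}

\subsection{Continued fractions}
Let $y$ be irrational, with partial quotients $A_k$ and convergents $p_k/q_k$, and put $\epsilon_k=q_ky-p_k$. We use the following standard facts \cite{IK}. For $k\geq1$,
\begin{equation}\label{eq:cf}
\frac1{2q_{k+1}}<|\epsilon_k|<\frac1{A_{k+1}q_k},\qquad q_{k+2}\ge2q_k,\qquad|\epsilon_k|\ge2|\epsilon_{k+2}|.
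\end{equation}
By L\'evy's theorem, $q_k^{1/k}\to e^{\pi^2/(12\log2)}<4$ for almost every $y$. Finally, for $y$ uniform on $[0,1]$ and $m\in\N$,
\begin{equation}\label{eq:dom}
\mathbb P(A_{k+1}\ge m\mid A_1,\dots,A_k)=\frac{q_k+q_{k-1}}{mq_k+q_{k-1}}\ge\frac1m .
\end{equation}
So, for any integers $m_k\geq1$, the indicators of the events $\{A_{k+1}\ge m_k\}$ stochastically dominate independent Bernoulli variables with means $1/m_k$.

\begin{proof}[Proof of the divergence statements in Theorem \ref{thm:main}]
Put $\psi_k=\psi(4^{-k})$. By monotonicity, $\cI_p(\psi)=\infty$ implies $\sum_{k\in10\N}\psi_k^{-p}=\infty$. For an integer $M\ge2/\delta_0$ let
\[
\mathcal E_M=\{k\in10\N:\ A_{k+1}\ge2M^2\psi_k^4\}.
\]
A series of independent, nonnegative, uniformly bounded random variables diverges almost surely if its expectation is infinite. By \eqref{eq:dom}, the following therefore hold for almost every $y$ and all $M$:
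\begin{equation}\label{eq:EM}
\cI_4(\psi)=\infty\ \Longrightarrow\ \#\mathcal E_M=\infty,\qquad\cI_6(\psi)=\infty\ \Longrightarrow\ \sum_{k\in\mathcal E_M}\psi_k^{-2}=\infty .
\end{equation}

Consider the lattices
\[
\big\{\big(s(qy-p),\ q/s+w(qy-p)\big):\ p,q\in\Z\big\},\qquad y,w\in\R,\ s\ne0 .
\]
The parameters $(y,s,w)$ are smooth coordinates on an open subset of $\mathrm{SL}(2,\R)$ of full measure. By Proposition \ref{prop:equi}, $\Lambda_g$ is almost surely of this form, with $y$ satisfying \eqref{eq:EM} and L\'evy's theorem. The vectors $v_k=(a_k,b_k)=(s\epsilon_k,\,q_k/s+w\epsilon_k)$ are primitive, and $|b_k|\sim q_k/|s|$. By \eqref{eq:cf}, for large $k$ we have
\[
|b_k|\ge20,\qquad|b_{k+10}|\ge20|b_k|,\qquad\delta(v_k)^2\le2/A_{k+1}.
\]
In particular $\delta(v_k)\le1/(M\psi_k^2)$ for large $k\in\mathcal E_M$. By L\'evy's theorem, both $4^kh(v_k)$ and $4^k|b_k|^{-1/2}$ tend to infinity.

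Suppose $\cI_4(\psi)=\infty$. For large $k\in\mathcal E_M$, Lemma \ref{lem:pack} with the single vector $v_k$ gives an interval $I$ with $4^{-k}\le|I|\le2h(v_k)$ and
\[
|X(I)|\ge c_0\sqrt{h(v_k)/\delta(v_k)}\ge c_0\sqrt{Mh(v_k)}\,\psi_k\ge c_0\sqrt{M/2}\ \omega_\psi(|I|).
\]
As $M$ is arbitrary, $\|X\|_\psi=\infty$.

Suppose $\cI_6(\psi)=\infty$, and fix $\varepsilon>0$. Choose a finite set $\mathcal F\subset\mathcal E_M$ of large indices with
\[
\delta_0M-1\le\sum_{k\in\mathcal F}\psi_k^{-2}\le\delta_0M,
\]
and with $c_0|b_k|^{-1/2}/\varepsilon\ge4^{-k}$ for all $k\in\mathcal F$. Lemma \ref{lem:pack} applies to the vectors $v_k$, $k\in\mathcal F$. It gives disjoint intervals $I$ with
\[
\sum_I\varphi_\psi\big(|X(I)|/\varepsilon\big)\ge\sum_{k\in\mathcal F}\frac{|b_k|}2\cdot\frac{c_0^2}{\varepsilon^2|b_k|\psi_k^2}\ge\frac{c_0^2(\delta_0M-1)}{2\varepsilon^2}.
\]
As $M$ and $\varepsilon$ are arbitrary, $\|X\|_{\psi\var}=\infty$.

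Finally, for $R>0$ consider the sets
\[
\{Z:\|Z\|_\psi\le R\},\qquad\Big\{Z:\sup_\cP\sum_{I\in\cP}\varphi_\psi(|Z(I)|/R)\le R\Big\}.
\]
They are closed in $C[0,1]$, and in the respective cases they are null for the law of $X$. By the portmanteau theorem, the probability that $X_N$ lies in them tends to $0$. This completes the proof of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:endpoint}]
For fixed $N$ all the norms are finite and at least $1$, so we may take $N$ large. It suffices to bound the norms of $\bX_N$ from above and those of $X_N$ from below. The bounds below depend only on the data in Remark \ref{rem:transfer}, so we take $x$ uniform.

Constant gauges are regular, and $\#\mathcal D_N\ll\log N$. For the H\"older norm, use \eqref{eq:detH} and \eqref{eq:p4} with $\psi\equiv(\log N)^{1/4}$. For the variation, use \eqref{eq:detV} and \eqref{eq:p6} with $\psi\equiv(\log N)^{1/6}$, for which $\omega^{-1}(r)=r^2/(\log N)^{1/3}$. This gives the upper bounds.

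For the lower bounds take $y=x$, and consider the primitive vectors $v_k=(q_k/N,N\epsilon_k)\in\Lambda_{g_N}$ with $k\in10\N$ and $k\le\frac12\log N$. By \eqref{eq:cf}, $\delta(v_k)^2<1/A_{k+1}$ and $|b_k|\ge20|b_{k+10}|$. By L\'evy's theorem, with probability tending to $1$ all these $k$ satisfy $q_{k+1}\le4N^{\log2}$, and hence $|b_k|\ge20$.

Let $\varepsilon>0$. By \eqref{eq:dom}, one of these $k$ has $A_{k+1}\ge\varepsilon\log N$ with probability at least $1-e^{-1/(20\varepsilon)}-o(1)$. For such $k$, Lemma \ref{lem:pack} gives
\[
\|X_N\|_{1/2}\ge c_0(2\delta(v_k))^{-1/2}\gg(\varepsilon\log N)^{1/4}.
\]

The number of these $k$ with $A_{k+1}\ge(\log N)^{2/3}$ dominates a binomial variable with mean asymptotic to $\frac1{20}(\log N)^{1/3}$. Since $\delta_0<\frac1{20}$, with probability tending to $1$ we can select $n=\lfloor\delta_0(\log N)^{1/3}\rfloor$ of them. Listed by decreasing $k$, the corresponding vectors satisfy the hypotheses of Lemma \ref{lem:pack}. Hence $\|X_N\|_{2\var}^2\ge c_0^2n/2$.
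\end{proof}

\section{L\'evy Area and Closing Remarks}
The area $L$ in \eqref{eq:limit} was defined from the point $\Gamma g$. We now recover it from the curve $X$ alone.

\begin{theorem}\label{thm:area}
Let $\cP$ be a deterministic partition of $[s,t]\subset[0,1]$ with mesh $|\cP|$. Let $L^\cP$ be the L\'evy area of the polygon that interpolates $X$ at the points of $\cP$. For all $\alpha,\beta$ and $\lambda$ as in Theorem \ref{thm:main},
\[
\mathbb E\,|L(s,t)-L^\cP|\ll|\cP|^{1/6}.
\]
In particular, $\bX(s,t)$ is almost surely a measurable function of the increments of $X$ on $[s,t]$.
\end{theorem}

\begin{proof}
By \eqref{eq:chen}, $L(s,t)-L^\cP=\sum_{I\in\cP}L(I)$. Lemmas \ref{lem:tail} and \ref{lem:key}(a) give $\mathbb E\rho_{I,j}^2\ll\ell_{I,j}$. By Lemma \ref{lem:assemble} and Cauchy--Schwarz,
\[
\mathbb E|L(I)-L^J(I)|\ll2^{-J/2}|I| .
\]
For dyadic $h\le2|\cP|$ let $K_h(a,r)=\sum_{I\in\cP:\,h_I=h}f_I^J(r)f_I^J(r+a)$. This kernel is supported in $[-h,h]\times[0,1]$, and $|K_h|+|h\partial_rK_h|\ll2^J$. The zero vector does not contribute to \eqref{eq:Q}. So Siegel's formula, Cauchy--Schwarz and Plancherel's theorem give
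\begin{align*}
\mathbb E\Big|\sum_{h_I=h}L^J(I)\Big|&\le\int_{\R^2}|\widehat{K_h}|\\
&\le\Big(\int_{|a|\le h}\frac{da\,db}{1+h^2b^2}\Big)^{1/2}\Big(\int_{\R^2}(1+h^2b^2)|\widehat{K_h}|^2\Big)^{1/2}\ll2^J\sqrt h .
\end{align*}
Summing over $h$, we get $\mathbb E|L(s,t)-L^\cP|\ll2^{-J/2}+2^J|\cP|^{1/2}$. Choose $2^J\asymp|\cP|^{-1/3}$.
\end{proof}

\begin{remark}
Unlike Brownian motion, $X$ has no exact modulus of continuity among the functions $\omega_\psi$. By Theorem \ref{thm:main} and Lemma \ref{lem:gauge}, the quantity $\limsup_{|I|\to0}|X(I)|/\omega_\psi(|I|)$ is almost surely $0$ if $\cI_4(\psi)<\infty$, and almost surely infinite otherwise.
\end{remark}

\begin{remark}
The right sides in Proposition \ref{prop:det} do not involve $\alpha$ or $\beta$, and neither do the hypotheses of Lemma \ref{lem:pack}. Theorems \ref{thm:endpoint} and \ref{thm:tight} therefore remain true when $\alpha$ and $\beta$ are arbitrary measurable functions of $x$ and $N$. We have not determined whether the ratios in Theorem \ref{thm:endpoint} converge in law, and we have not treated singular measures $\lambda$.
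\end{remark}

\appendix
\section{Regularization of Gauges}
\begin{proof}[Proof of Lemma \ref{lem:gauge}]
The function $w(u)=\psi(e^{-u/4})^{-p}$ is positive, nonincreasing and integrable on $[0,\infty)$. For $n\ge1$ choose $0<\varepsilon_n\le2^{-n}$ with $\int_0^\infty\min(w,\varepsilon_n)\le2^{-n}$. Put $w_1=\sum_n\min(w,\varepsilon_n)$ on $[0,\infty)$ and $w_1=1$ on $(-\infty,0)$. Then $w_1\le1$ is nonincreasing and integrable on $[0,\infty)$. Since $w(u)\to0$, we have $w_1(u)/w(u)\to\infty$ as $u\to\infty$.

With $\kappa=p/6$, define
\[
w_0(u)=\kappa\int_0^\infty w_1(u-s)e^{-\kappa s}\,ds=\kappa e^{-\kappa u}\int_{-\infty}^uw_1(s)e^{\kappa s}\,ds .
\]
This function is continuous, nonincreasing, integrable on $[0,\infty)$, and satisfies $w_1\le w_0\le1$. Moreover $e^{\kappa u}w_0(u)$ is nondecreasing. Hence $\psi_0(h)=w_0(\log\frac1h)^{-1/p}$ is a gauge with $\cI_p(\psi_0)<\infty$ and $\psi_0(h)=o(\psi(h^{1/4}))$, and $h^{1/6}\psi_0(h)$ is nondecreasing.
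\end{proof}

\end{document}
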